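\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,mathtools,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont,itemsep=1pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ex}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}

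\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the near-critical limit theorems\\
for the Gibbs measure of the branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $W_{n,\beta}$ be the partition function at generation $n$ of a branching random walk in the boundary case. Pain proved that, when $\beta_n\to1$, a suitable multiple of $W_{n,\beta_n}$ converges to the limit of the derivative martingale, and he found the scaling limit of the trajectories under the Gibbs measure. We give a short proof of both theorems, in all four regimes. It rests on an elementary bound for the martingale obtained by revealing the tree one generation at a time. It needs no spinal decomposition, no peeling lemma, no tightness of the centred minimum and no previous limit theorem for the rescaled partition function. In the weak disorder regime it also removes a moment assumption.
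\end{abstract}

\section{Introduction and main results}

\subsection{Definitions and assumptions}

A branching random walk starts from one particle at $0\in\R$. At each generation, every particle is replaced by its children, whose displacements form an independent copy of a fixed point process, possibly infinite. Let $\T$ be the set of all particles. For $z\in\T$, we write $|z|$ for its generation, $V(z)$ for its position and $z_j$ for its ancestor in generation $j$, and we put $\underline V(z)\coloneqq\min_{j\le|z|}V(z_j)$. The notation $z\ge x$ means that $z_{|x|}=x$. Let $\sF_n$ be the $\sigma$-field of the first $n$ generations, and set
\[
W_{n,\beta}\coloneqq\sum_{|z|=n}\e^{-\beta V(z)},\quad
\Psi(\beta)\coloneqq\log\E[W_{1,\beta}],\quad
X\coloneqq W_{1,1},\quad
\widetilde X\coloneqq\sum_{|z|=1}V(z)_+\e^{-V(z)}.
\]
Our standing assumptions are
\begin{gather}
\E\Bigl[\sum_{|z|=1}1\Bigr]>1,\qquad \E[X]=1,\qquad
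\E\Bigl[\sum_{|z|=1}V(z)\e^{-V(z)}\Bigr]=0,\label{H1}\\
\sigma^2\coloneqq\E\Bigl[\sum_{|z|=1}V(z)^2\e^{-V(z)}\Bigr]\in(0,\infty),\qquad
\E\bigl[X\log_+^2X+\widetilde X\log_+\widetilde X\bigr]<\infty.\label{H2}
\end{gather}
The displacements may be lattice or not. For $\beta<1$ we also need that
\begin{equation}\label{H3}
\Psi(1-\delta_0)<\infty\quad\text{for some }\delta_0\in(0,1).
\end{equation}
Let $\P^*$ be $\P$ conditioned on survival. Under \eqref{H1} and \eqref{H2}, we have $\P^*$-a.s.
\begin{equation}\label{Dn}
\inf_{|z|=n}V(z)\longrightarrow\infty
\qquad\text{and}\qquad
D_n\coloneqq\sum_{|z|=n}V(z)\e^{-V(z)}\longrightarrow D_\infty\in(0,\infty);
\end{equation}
see Biggins and Kyprianou \cite{BK} and A\"{\i}d\'ekon \cite[Appendix A]{A}. In particular, $\inf_\T V>-\infty$ a.s. On extinction we set $D_\infty\coloneqq0$. Apart from the many-to-one lemma, \eqref{Dn} is the only result on branching random walks that we use.

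\subsection{The partition function}

Put $\kappa\coloneqq\sqrt{2/(\pi\sigma^2)}$. At the critical value $\beta=1$, A\"{\i}d\'ekon and Shi \cite{AS} showed that $\sqrt n\,W_{n,1}\to\kappa D_\infty$ in probability. For fixed $\beta>1$, Madaule \cite{M17} obtained a limit in law for $n^{3\beta/2}W_{n,\beta}$ in the nonlattice case. Alberts and Ortgiese \cite{AO} found the growth exponents for $\beta_n=1\pm n^{-\delta}$, and Pain \cite{P} then determined the exact asymptotics. Given a sequence $\alpha_n\to\infty$, there are four cases:
\begin{enumerate}
\item $\beta_n=1+1/\alpha_n$ and $\sqrt n/\alpha_n\to\infty$;
\item $\beta_n=1+1/\alpha_n$ and $\sqrt n/\alpha_n\to\gamma\in[0,\infty)$;
\item $\beta_n=1-1/\alpha_n$ and $\sqrt n/\alpha_n\to\gamma\in[0,\infty)$;
\item $\beta_n=1-1/\alpha_n$ and $\sqrt n/\alpha_n\to\infty$.
\end{enumerate}
We write $B$, $\cM$ and $\ex$ for the standard Brownian motion, meander and excursion on $[0,1]$.

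\begin{thm}\label{thmW}
Assume \eqref{H1} and \eqref{H2}, and also \eqref{H3} in cases (iii) and (iv). In the respective cases, the following limits hold in $\P^*$-probability:
\begin{enumerate}
\item $n^{3\beta_n/2}\alpha_n^{-2}\,W_{n,\beta_n}\to\kappa\sigma^{-2}D_\infty$;
\item $\sqrt n\,W_{n,\beta_n}\to\kappa\,\E[\e^{-\sigma\gamma\cM(1)}]\,D_\infty$;
\item $\sqrt n\,W_{n,\beta_n}\to\kappa\,\E[\e^{\sigma\gamma\cM(1)}]\,D_\infty$;
\item $\alpha_n\e^{-n\Psi(\beta_n)}\,W_{n,\beta_n}\to2D_\infty$.
\end{enumerate}
\end{thm}

\subsection{Trajectory of particles under the Gibbs measure}

Let $\cD$ be the Skorokhod space on $[0,1]$ and $\cC_b(\cD)$ the set of bounded continuous functions on it. For $|z|=n$, define $\bfV(z)\in\cD$ by
\begin{equation}\label{path}
\bfV(z)(t)\coloneqq\frac{V(z_{\lfloor tn\rfloor})}{\sigma\sqrt n}\ \text{ in cases (i)--(iii)},\qquad
\bfV(z)(t)\coloneqq\frac{V(z_{\lfloor tn\rfloor})+tn\Psi'(\beta_n)}{\sigma\sqrt n}\ \text{ in case (iv)}.
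\end{equation}
Its law under the Gibbs measure is given by
\[
\mu_n(F)\coloneqq\frac1{W_{n,\beta_n}}\sum_{|z|=n}\e^{-\beta_nV(z)}F(\bfV(z)).
\]
For $\beta=1$, Madaule \cite{M16} identified the limit as the law of the meander. For fixed $\beta>1$, Chen, Madaule and Mallein \cite{CMM} obtained a random mixture of excursions. The near-critical limits, again due to Pain \cite{P}, are as follows.

\begin{thm}\label{thmT}
Under the assumptions of Theorem \ref{thmW}, for every $F\in\cC_b(\cD)$, the following limits hold in $\P^*$-probability:
\begin{enumerate}
\item $\mu_n(F)\to\E[F(\ex)]$;
\item $\mu_n(F)\to\E[\e^{-\sigma\gamma\cM(1)}F(\cM)]\big/\E[\e^{-\sigma\gamma\cM(1)}]$;
\item $\mu_n(F)\to\E[\e^{\sigma\gamma\cM(1)}F(\cM)]\big/\E[\e^{\sigma\gamma\cM(1)}]$;
\item $\mu_n(F)\to\E[F(B)]$.
\end{enumerate}
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{P}, with one improvement. There, case (iv) requires $\E[W_{1,1-\delta_1}^{1+2\delta_2}]<\infty$ for some $0<\delta_1<\delta_2<1/4$. We only need the weaker condition \eqref{H3}, without which $\Psi(\beta_n)$ would be infinite.

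\subsection{Comments on the proof}

To our knowledge, \cite{P} contains the only previous proof. It deduces cases (ii)--(iv) from the limit theorems of \cite{AS,M16}. For case (i), it computes a second moment under a spinal change of measure. This requires a peeling lemma, a lower envelope for conditioned walks and further estimates from \cite{AS,M17}.

We treat the four cases together. After imposing two barriers, we compare the partition function with its conditional mean given a fixed generation $k$. The difference is a sum of centred terms, one for each reproduction event, and each term is bounded in $L^2$ when it is small and in $L^1$ when it is large. The resulting bound is a sum over single particles, so the many-to-one lemma evaluates it. No pair of particles is ever considered.

Several ideas come from earlier work. The closest is the proof by Boutaud and Maillard \cite{BM} of the theorem of \cite{AS} for $\beta=1$. They condition on a fixed generation and replace the peeling lemma by truncated moments and a Green function bound, but they keep the spine. Kolesko and Meiners \cite{KM}, in a study of complex martingales, bound increments particle by particle and sum the bounds along a killed walk. Truncating the increments is a classical route to the Kesten--Stigum theorem \cite{AH}. The two barriers, and the decomposition of a path at its minimum on $[n/2,n]$, are taken from \cite{AS10,A,M17,P}. We combine this decomposition with a fractional moment, a tool used for this model by Hu and Shi \cite{HS}. As in \cite{CMM,P}, the excursion arises as a reweighted meander. For other derivations of the factor $2$ of case (iv), in the setting of Gaussian multiplicative chaos, see \cite{APS,L}.

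\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the martingale inequality and the random walk estimates. Section \ref{sec:red} reduces the theorems to a first moment computation, the removal of a barrier and a concentration estimate. The first two tasks are carried out in Section \ref{sec:crit} for cases (ii) and (iii), in Section \ref{sec:weak} for case (iv), and in Section \ref{sec:strong} for case (i). Concentration is proved in Section \ref{sec:conc}.

The letter $C$ stands for constants that depend only on the reproduction law and on the barrier level $L$ introduced below. The integer $n$ is always taken large enough. We write $I_i\coloneqq[i,i+1)$ for $i\in\N=\{0,1,\dots\}$, and $1/0\coloneqq\infty$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Many-to-one lemma and a martingale inequality}

Let $\lambda\in[0,\lambda_0]$, where $\lambda_0\in(0,\delta_0/5]$ is a small constant when \eqref{H3} is assumed, and $\lambda_0\coloneqq0$ otherwise. Put
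\[
\psi(\lambda)\coloneqq\Psi(1-\lambda),\qquad
w_\lambda(z)\coloneqq\e^{-(1-\lambda)V(z)-|z|\psi(\lambda)}.
\]
Under $\P^\lambda_y$, let $(S_j)$ be a random walk started at $y$, with step law $\E[\sum_{|z|=1}w_\lambda(z)\delta_{V(z)}]$. We omit $\lambda$ or $y$ when it is zero. The many-to-one lemma (see \cite{S}) states that, for measurable $G\ge0$,
\begin{equation}\label{mto}
\E\Bigl[\sum_{|z|=j}w_\lambda(z)\,G(V(z_0),\dots,V(z_j))\Bigr]=\E^\lambda[G(S_0,\dots,S_j)].
\end{equation}
Under $\P$ the steps are centred with variance $\sigma^2$. Up to time $j$, the density of $\P_y^\lambda$ with respect to $\P_y$ is $\e^{\lambda(S_j-y)-j\psi(\lambda)}$. By Jensen's inequality $\psi\ge0$. Under \eqref{H3}, dominated convergence gives, as $\lambda\downarrow0$,
\begin{equation}\label{taylor}
\operatorname{Var}^\lambda(S_1)=\psi''(\lambda)\to\sigma^2,\qquad
\E^\lambda[S_1]=\psi'(\lambda)\sim\sigma^2\lambda,\qquad
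\psi(\lambda)\sim\sigma^2\lambda^2/2.
\end{equation}

\begin{lem}\label{lem:mart}
Let $Y=\sum_{|z|=n}G_z$ be integrable, where $G_z=G(V(z_0),\dots,V(z_n))\ge0$. For $|x|<n$, put $Z_x\coloneqq\E[\sum_{|z|=n,\,z\ge x}G_z\mid\sF_{|x|+1}]$. Then, for $k\le n$,
\[
\E\bigl|Y-\E[Y\mid\sF_k]\bigr|\le\sqrt\Sigma+2\Sigma,
\qquad\text{where }\ \Sigma\coloneqq\E\Bigl[\sum_{k\le|x|<n}Z_x(1\wedge Z_x)\Bigr].
\]
\end{lem}

\begin{proof}
Since $\E[Y\mid\sF_{j+1}]=\sum_{|x|=j}Z_x$, we have
\[
Y-\E[Y\mid\sF_k]=\sum_{j=k}^{n-1}\sum_{|x|=j}\bigl(Z_x-\E[Z_x\mid\sF_j]\bigr).
\]
Given $\sF_j$, the variables $Z_x$ with $|x|=j$ are independent, because $Z_x$ then depends only on the offspring of $x$. Split $Z_x=Z_x\1_{Z_x\le1}+Z_x\1_{Z_x>1}$ and centre each part conditionally. The centred first parts are orthogonal, both within a generation and across generations, so their sum has second moment at most $\Sigma$. The sum of the centred second parts has $L^1$ norm at most $2\Sigma$.
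\end{proof}

\subsection{One-dimensional random walks}

Set $\underline S_j\coloneqq\min_{i\le j}S_i$, $\tau\coloneqq\inf\{j\ge0:S_j<0\}$ and $\bfS^{(n)}\coloneqq(S_{\lfloor tn\rfloor}/\sigma\sqrt n)_{t\in[0,1]}$. Let $q_t$ be the centred Gaussian density of variance $t$, and put
\[
\rho_t(v)\coloneqq t^{-3/2}\,v_+\,\e^{-v^2/2t},\qquad
h(y)\coloneqq\E_y[y-S_\tau]\quad(y\ge0).
\]
We list the classical facts that we use. They hold for every centred walk of variance $\sigma^2$, hence also for the walk with opposite steps, whose law we denote by $\hat\P_y$.

By Wald's identity, $h$ is the renewal function of the strict descending ladder heights, multiplied by their mean, which is finite. The renewal theorem and optional stopping give
\begin{equation}\label{h}
h(y)\le C(1+y),\qquad h(y)\sim y\ \text{ as }y\to\infty,\qquad \E_y[S_\ell;\tau>\ell]\le h(y).
\end{equation}
For all $y\ge0$, $t>0$ and $F\in\cC_b(\cD)$,
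\begin{gather}
\P_y(\tau>t)\le C(1+y)/\sqrt t,\label{koz}\\
\sqrt n\,\E_y[F(\bfS^{(n)});\tau>n]\xrightarrow[n\to\infty]{}\kappa h(y)\,\E[F(\cM)].\label{meander}
\end{gather}
The bound and the case $F\equiv1$ are due to Kozlov \cite{K}, with the constant computed in \cite[Lemma 2.1]{AS}. The invariance principle is in \cite{B} and, for general $y$, in \cite[Lemma 2.3]{AGKV}. Next, if $y,\ell\to\infty$ with $y/\sqrt\ell\to0$, then, for bounded continuous $\varphi$,
\begin{equation}\label{rayleigh}
\frac{\sqrt\ell}{y}\,\E_y\bigl[\varphi(S_\ell/\sigma\sqrt\ell);\tau>\ell\bigr]\longrightarrow\kappa\int\varphi\rho_1;
\end{equation}
see \cite[Lemma 2.2]{AJ} or \cite[Section 2.2]{AS}. Finally, let $d$ be the span of the step law if it is lattice, and $d\coloneqq1$ otherwise. The local limit theorems of Gnedenko \cite[XV.5]{F} and Stone \cite{St} state that
\begin{equation}\label{llt}
\sup_{v\in\R}\Bigl|\frac{\sigma\sqrt r}{d}\,\P(S_r\in[v,v+d))-q_1\Bigl(\frac v{\sigma\sqrt r}\Bigr)\Bigr|\xrightarrow[r\to\infty]{}0.
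\end{equation}
All our ballot estimates come from the usual three-block argument (see \cite{AS10}).

\begin{lem}\label{lem:ballot}
For $r\ge1$, $j\ge3r$, $y\ge0$, $u\in[0,\infty]$ and $v\in\R$,
\[
\P_y\Bigl(\tau>r,\ S_j\in[v,v+1),\ \min_{j-r\le i\le j}S_i\ge S_j-u\Bigr)
\le\frac C{\sqrt r}\Bigl(1\wedge\frac{1+y}{\sqrt r}\Bigr)\Bigl(1\wedge\frac{1+u}{\sqrt r}\Bigr).
\]
\end{lem}

\begin{proof}
The first condition involves the first $r$ steps and the third one the last $r$ steps. Their probabilities are bounded by \eqref{koz}, for $\P$ and $\hat\P$ respectively. Given these $2r$ steps, the second condition has probability at most $C/\sqrt r$ by \eqref{llt}.
\end{proof}

\subsection{Random walks with a small drift}

\begin{lem}\label{lem:drift}
For $\lambda\in[0,\lambda_0]$, $y\ge0$ and $\ell\ge1$,
\[
\P_y^\lambda(\ell<\tau<\infty)\le C(1+y)\ell^{-1/2},\qquad
\P_y^\lambda(\tau>\ell)\le C(1+y)(\ell^{-1/2}+\lambda).
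\]
Under \eqref{H3}, we also have $\P_y^\lambda(\tau=\infty)\sim2\lambda h(y)$ as $\lambda\downarrow0$.
\end{lem}

\begin{proof}
By \eqref{koz}, we may suppose $\lambda>0$. Write $\psi=\psi(\lambda)$. For $\ell\ge0$,
\[
\P_y^\lambda(\ell<\tau<\infty)=\E_y\bigl[\e^{-\lambda(y-S_\tau)-\psi\tau};\tau>\ell\bigr]\le\P_y(\tau>\ell),
\]
which gives the first bound. Taking $\ell=0$, we get
\[
\P_y^\lambda(\tau=\infty)=\E_y\bigl[\e^{-\psi\tau}(1-\e^{-\lambda(y-S_\tau)})\bigr]+\E_y[1-\e^{-\psi\tau}].
\]
The first term is at most $\lambda h(y)$, and is equivalent to it by dominated convergence. The second equals $\int_0^\infty\e^{-t}\,\P_y(\tau>t/\psi)\diff t$. By \eqref{taylor}, \eqref{koz} and \eqref{meander}, it is at most $C(1+y)\lambda$ and is equivalent to $\kappa h(y)\sqrt{\pi\psi}\sim\lambda h(y)$.
\end{proof}

\begin{lem}\label{lem:green}
For $\lambda\in[0,\lambda_0]$, $y\ge0$ and $i\in\N$,
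\[
\sum_{j\ge0}\P_y^\lambda(S_j\in I_i,\ \tau>j)\le C\min(1+y,\,1+i,\,1/\lambda).
\]
\end{lem}

\begin{proof}
Let $U^-$ and $U^+$ be the renewal measures, on $[0,\infty)$, of the strict descending and weak ascending ladder heights under $\P^\lambda$. Cut the path at the first time it attains its minimum, and reverse the order of the steps in the second piece. This shows that the sum equals
\[
\int_{[0,y]}U^+(I_i-y+u)\,U^-(\mathrm du).
\]
There is $\eps>0$ such that $\P^\lambda(S_1>\eps)\ge\eps$ and $\P^\lambda(S_1<-\eps)\ge\eps$ for all $\lambda\le\lambda_0$. So each ladder step exceeds $\eps$ with probability at least $\eps$, and $U^\pm$ give mass at most $C$ to any unit interval. The integrand vanishes unless $u>y-i-1$, whence the bounds $C(1+y)$ and $C(1+i)$. For $\lambda>0$, the total mass of $U^-$ is $1/\P^\lambda(\tau=\infty)$. By Lemma \ref{lem:drift}, this is at most $C/\lambda$ if $\lambda_0$ is small enough.
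\end{proof}

\section{Reduction to three propositions}\label{sec:red}

From now on, $\lambda\coloneqq(1-\beta_n)_+$, so that $\lambda=0$ in cases (i) and (ii), and $\lambda=1/\alpha_n$ in cases (iii) and (iv). We also set
\[
w\coloneqq w_\lambda,\qquad b_n\coloneqq\tfrac32\log n,\qquad m\coloneqq\lfloor n/2\rfloor,\qquad m'\coloneqq\lfloor3n/4\rfloor.
\]
Let $\bfS$ be the path $(S_0,\dots,S_n)$ rescaled as in \eqref{path}. Define a function $f_n$ and a finite measure $\Lambda$ on $\cD$ by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{case}&f_n(s)&\Lambda(F)\\\hline
\text{(i)}&n^{3/2}\alpha_n^{-2}\e^{-(s-b_n)/\alpha_n}&\kappa\sigma^{-2}\,\E[F(\ex)]\\
\text{(ii)}&\sqrt n\,\e^{-s/\alpha_n}&\kappa\,\E[\e^{-\sigma\gamma\cM(1)}F(\cM)]\\
\text{(iii)}&\sqrt n\,\e^{n\psi(\lambda)}&\kappa\,\E[\e^{\sigma\gamma\cM(1)}F(\cM)]\\
\text{(iv)}&\alpha_n&2\,\E[F(B)]
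\end{array}
\]
We shall prove that, for every $F\in\cC_b(\cD)$,
\begin{equation}\label{goal}
U_n(F)\coloneqq\sum_{|z|=n}w(z)f_n(V(z))F(\bfV(z))\longrightarrow\Lambda(F)D_\infty\quad\text{in $\P$-probability}.
\end{equation}
Theorem \ref{thmW} is the case $F\equiv1$. Theorem \ref{thmT} follows because $\mu_n(F)=U_n(F)/U_n(1)$ and $D_\infty>0$ $\P^*$-a.s. By linearity, we assume throughout that $0\le F\le1$.

Fix $L>0$. A path $(s_0,\dots,s_j)$ with $j\le n$ is called \emph{good} if it respects the two barriers
\[
s_i\ge-L\ \text{ for }0\le i\le j,\qquad s_i\ge b_n\ \text{ for }m\le i\le j.
\]
A particle is good if its ancestral path is. For the walk, we use the events
\[
\cE_j\coloneqq\{\underline S_j\ge-L\},\qquad A_j\coloneqq\{(S_0,\dots,S_j)\text{ is good}\}.
\]
Let $Y_n(F)$ be the contribution of the good particles to $U_n(F)$. Let $Y_n'$ be the contribution to $U_n(1)$ of the particles that satisfy $\underline V(z)\ge-L$ but are not good. For $\bs=(s_0,\dots,s_k)\in[-L,\infty)^{k+1}$, let $\P^\lambda_\bs$ be the law of the walk that follows $\bs$ up to time $k$ and then moves as under $\P^\lambda$.

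\begin{prop}[First moment]\label{prop:first}
For each fixed $\bs$, as $n\to\infty$,
\[
\E_\bs^\lambda[f_n(S_n)F(\bfS);A_n]\longrightarrow h(s_k+L)\,\Lambda(F).
\]
\end{prop}

\begin{prop}[Second barrier]\label{prop:barrier}
As $n\to\infty$, $Y_n'\to0$ in probability.
\end{prop}

\begin{prop}[Concentration]\label{prop:conc}
We have $\displaystyle\lim_{k\to\infty}\limsup_{n\to\infty}\E\bigl|Y_n(F)-\E[Y_n(F)\mid\sF_k]\bigr|=0$.
\end{prop}

We also need a uniform bound, proved in Section \ref{sec:conc}. Start the $\P^\lambda$-walk from $s$ at time $j$, and let $g_j(s)$ be the expectation of $f_n(S_n)$ on the event that the barriers are respected at times $j,\dots,n$. In particular, $g_j(s)=0$ for $s<-L$.

\begin{lem}\label{lem:dom}
For $j\le m'$ and $s\ge-L$, we have $g_j(s)\le C\min(1+s+L,\,1/\lambda)$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{thmW} and \ref{thmT}]
Fix $k$. For $|x|=k$, let $\bs(x)\coloneqq(V(x_0),\dots,V(x_k))$. By the branching property and \eqref{mto},
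\[
\E[Y_n(F)\mid\sF_k]=\sum_{|x|=k}\1_{\underline V(x)\ge-L}\,w(x)\,\E^\lambda_{\bs(x)}[f_n(S_n)F(\bfS);A_n].
\]
By Lemma \ref{lem:dom}, the terms are at most $C(1+|V(x)|)\e^{-(1-\lambda_0)V(x)}$, and the sum of these bounds has finite mean. So Proposition \ref{prop:first} and dominated convergence give, a.s.,
\[
\E[Y_n(F)\mid\sF_k]\xrightarrow[n\to\infty]{}\Lambda(F)M_k,\qquad
M_k\coloneqq\sum_{|x|=k}\1_{\underline V(x)\ge-L}\,h(V(x)+L)\,\e^{-V(x)}.
\]
On the event $\{\inf_\T V\ge-L\}$, we have $|U_n(F)-Y_n(F)|\le Y_n'$, and $M_k\to D_\infty$ a.s.\ by \eqref{Dn} and \eqref{h}. Let $n\to\infty$ and then $k\to\infty$. Propositions \ref{prop:barrier} and \ref{prop:conc} show that \eqref{goal} holds on this event, whose probability tends to $1$ as $L\to\infty$.
\end{proof}

\section{The critical window}\label{sec:crit}

\begin{lem}\label{lem:window}
Fix $\bs$. Let $p=p_n\to\infty$ be integers and let $\theta_n\sqrt p\to\theta\in\R$. Assume \eqref{H3}, unless $\theta_n\le0$ for all $n$. Then
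\[
\sqrt p\;\E_\bs\bigl[\e^{\theta_nS_p}F(\bfS^{(p)});\cE_p\bigr]\longrightarrow
\kappa h(s_k+L)\,\E[\e^{\sigma\theta\cM(1)}F(\cM)].
\]
\end{lem}

\begin{proof}
For $\theta_n\equiv0$ this is \eqref{meander}. Indeed, the shift by $L$ and the $k$ prescribed steps disappear in the scaling, since $\cM$ is continuous and starts at $0$. The general case follows by uniform integrability, once we know that $\sqrt p\,\E_\bs[\e^{2\theta_nS_p};\cE_p]$ is bounded. For $\theta_n\le0$, this follows from \eqref{koz}. For $\theta_n>0$, this quantity equals
\[
\sqrt p\;\e^{2\theta_ns_k+(p-k)\psi(2\theta_n)}\,\P^{2\theta_n}_{s_k+L}(\tau>p-k),
\]
which is bounded by \eqref{taylor} and Lemma \ref{lem:drift}.
\end{proof}

\begin{proof}[Proof of Propositions \ref{prop:first} and \ref{prop:barrier} in cases (ii) and (iii)]
By Lemma \ref{lem:window},
\[
\E^\lambda_\bs[f_n(S_n)F(\bfS);\cE_n]
=\e^{k\psi(\lambda)-\lambda s_k}\sqrt n\,\E_\bs[\e^{(1-\beta_n)S_n}F(\bfS);\cE_n]
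\longrightarrow h(s_k+L)\Lambda(F).
\]
On $\cE_n\setminus A_n$ we have $\inf_{[1/3,1]}\bfS\le b_n/\sigma\sqrt n\to0$, whereas $\inf_{[1/3,1]}\cM>0$ a.s. This weak convergence therefore implies
\begin{equation}\label{negl}
\E^\lambda_\bs[f_n(S_n);\cE_n\setminus A_n]\longrightarrow0,
\end{equation}
and Proposition \ref{prop:first} follows. For $\bs=(0)$, the left-hand side of \eqref{negl} is $\E[Y_n']$, which proves Proposition \ref{prop:barrier}.
\end{proof}

\section{The near-critical window in the weak disorder regime}\label{sec:weak}

Here the barrier at $-L$ is felt only up to times of order $\alpha_n^2=o(n)$.

\begin{proof}[Proof of Propositions \ref{prop:first} and \ref{prop:barrier} in case (iv)]
Put $y\coloneqq s_k+L$ and $\cE_\infty\coloneqq\bigcap_j\cE_j$. Fix $K\ge1$ and let $p\coloneqq\lceil K\alpha_n^2\rceil=o(n)$. Then $\cE_\infty\subset\cE_n\subset\cE_p$, and Lemma \ref{lem:drift} gives
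\begin{equation}\label{sandwich}
\alpha_n\P^\lambda_\bs(\cE_\infty)\to2h(y),\qquad
\alpha_n\P^\lambda_\bs(\cE_p\setminus\cE_\infty)\le C(1+y)/\sqrt K.
\end{equation}
Under $\P^\lambda_\bs(\,\cdot\mid\cE_p)$, the variables $\max_{j\le p}|S_j|/\sqrt p$ are tight, by Lemma \ref{lem:window} with $\theta_n=\lambda$. Moreover $p\psi'(\lambda)=O(\sqrt p)$. Hence the contribution of the first $p$ steps to $\bfS$ tends to $0$ uniformly, in probability.

The later steps are i.i.d.\ and independent of $\cE_p$. Their mean is $\psi'(\lambda)=-\Psi'(\beta_n)$ and their variance tends to $\sigma^2$. Their squares are uniformly integrable in $n$, because $\E[S_1^2(1+\e^{\lambda_0S_1})]<\infty$. Thus Lindeberg's condition holds, and the invariance principle for triangular arrays \cite{Pr} gives $\E^\lambda_\bs[F(\bfS)\mid\cE_p]\to\E[F(B)]$. Combining this with \eqref{sandwich} and letting $K\to\infty$, we obtain
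\[
\alpha_n\E^\lambda_\bs[F(\bfS);\cE_n]\longrightarrow2h(y)\,\E[F(B)].
\]
On $\cE_n\setminus A_n$ we have $\inf\bfS\le(b_n-m\psi'(\lambda))/\sigma\sqrt n\to-\infty$. So \eqref{negl} holds again, and both propositions follow as before.
\end{proof}

\section{The near-critical window in the strong disorder regime}\label{sec:strong}

In this section we are in case (i), and we write $\alpha=\alpha_n$.

\subsection{The walk above the second barrier}

For $m\le j\le n$, we have $g_j(s)=n^{3/2}H_{n-j}(s-b_n)$, where
\[
H_\ell(y)\coloneqq\alpha^{-2}\,\E_y[\e^{-S_\ell/\alpha};\tau>\ell],\qquad y\in\R.
\]
This function vanishes for $y<0$. For $y\ge0$,
\begin{equation}\label{Hbounds}
H_\ell(y)\le\alpha^{-2},\qquad
H_\ell(y)\le\frac C\ell\Bigl(1\wedge\frac{1+y}{\sqrt\ell}\Bigr),\qquad
\sum_{\ell\ge0}H_\ell(y)\le C.
\end{equation}
For the last two bounds, split according to the interval $I_i$ that contains $S_\ell$. Apply Lemma \ref{lem:ballot} (with $r=\lfloor\ell/3\rfloor$ and $u=i+1$, the case $\ell<3$ being trivial) or Lemma \ref{lem:green}, and use $\sum_i(1+i)\e^{-i/\alpha}\le C\alpha^2$.

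Two more observations will be used. First, $\e^{y/\alpha}H_\ell(y)=\alpha^{-2}\E[\e^{-S_\ell/\alpha};\underline S_\ell\ge-y]$ is nondecreasing in $y$. Any function $H\ge0$ with this property satisfies, for all $c>0$,
\begin{equation}\label{mono}
\frac{\e^{-c/\alpha}}c\int_{y-c}^yH\ \le\ H(y)\ \le\ \frac{\e^{c/\alpha}}c\int_y^{y+c}H.
\end{equation}
This lets us treat lattice and nonlattice walks together. Second, translation invariance of Lebesgue measure gives the time reversal identity
\begin{equation}\label{dual}
\int_\R\E_y[G(S_0,\dots,S_\ell)]\diff y=\int_\R\hat\E_u[G(S_\ell,\dots,S_0)]\diff u.
\end{equation}

\begin{lem}\label{lem:H}
Let $\ell=\ell_n$ satisfy $\ell/n\to t>0$.
\begin{enumerate}[label=(\alph*)]
\item For bounded continuous $\varphi$, we have $\sqrt n\int H_\ell(y)\varphi(y/\sigma\sqrt n)\diff y\to\kappa\int\varphi\rho_t$.
\item If $y_n/\sigma\sqrt n\to\xi>0$, then $\sigma nH_\ell(y_n)\to\kappa\rho_t(\xi)$.
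\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{dual} and the substitution $u=\alpha v$, the left-hand side equals
\[
\int_0^\infty\e^{-v}\,\frac{\sqrt n}\alpha\,\hat\E_{\alpha v}\bigl[\varphi(S_\ell/\sigma\sqrt n);\tau>\ell\bigr]\diff v.
\]
Since $\alpha\to\infty$ and $\alpha/\sqrt n\to0$, the integrand tends to $v\e^{-v}\kappa\int\varphi\rho_t$, by \eqref{rayleigh} and scaling. By \eqref{koz}, it is dominated by a multiple of $(1+v)\e^{-v}$.

(b) Let $0<\eps<t/2$ and $r\coloneqq\lfloor\eps n\rfloor$. We remove the killing during the first $r$ steps. By the Markov property, \eqref{Hbounds} and Kolmogorov's inequality,
\[
0\le n\,\E_{y_n}[H_{\ell-r}(S_r)]-nH_\ell(y_n)\le\frac Ct\,\P_{y_n}(\tau\le r)\le\frac{C\eps}{t\xi^2}.
\]
Apply \eqref{mono} with $c=d$ at the point $S_r$, take expectations, and use \eqref{llt}. Since $\sqrt n\int H_{\ell-r}$ is bounded by (a), we get
\[
\sigma n\,\E_{y_n}[H_{\ell-r}(S_r)]
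=\sqrt n\int H_{\ell-r}(y)\,q_\eps\Bigl(\frac y{\sigma\sqrt n}-\xi\Bigr)\diff y+o(1).
\]
By (a), this tends to $\kappa(q_\eps*\rho_{t-\eps})(\xi)$. Now let $\eps\to0$.
\end{proof}

\subsection{First moment}

For $t\in(0,1)$, let $\cM^t\coloneqq(\sqrt t\,\cM((v\wedge t)/t))_{v\in[0,1]}$ be the meander of length $t$, kept constant after time $t$. The transition densities of the meander and of the excursion (see \cite{DIM}) show that the law of $\ex(\cdot\wedge t)$ is that of $\cM^t$, reweighted in proportion to $\rho_{1-t}(\cM^t(t))$. Since $\E[\rho_{1-t}(\cM^t(t))]=\sqrt{\pi t/2}$, this reads
\begin{equation}\label{exc}
\E[F(\ex(\cdot\wedge t))]=\sqrt{\frac2{\pi t}}\;\E\bigl[F(\cM^t)\,\rho_{1-t}(\cM^t(t))\bigr].
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:first} in case (i)]
Fix $t\in(1/2,1)$, and put $j\coloneqq\lfloor tn\rfloor$ and $\ell\coloneqq n-j$. We first consider the path stopped at time $t$. By the Markov property,
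\[
\E_\bs[f_n(S_n)F(\bfS(\cdot\wedge t));A_n]
=\sqrt n\,\E_\bs\bigl[F(\bfS(\cdot\wedge t))\,nH_\ell(S_j-b_n);A_j\bigr].
\]
By Lemma \ref{lem:window} with $\theta_n\equiv0$, the measures $\sqrt n\,\P_\bs(\bfS(\cdot\wedge t)\in\cdot\,;\cE_j)$ converge weakly to $\kappa h(s_k+L)t^{-1/2}$ times the law of $\cM^t$. As in \eqref{negl}, we may replace $\cE_j$ by $A_j$. The functions $nH_\ell$ are uniformly bounded by \eqref{Hbounds} and converge as in Lemma \ref{lem:H}(b). Hence the last display tends to
\[
\frac{\kappa^2h(s_k+L)}{\sigma\sqrt t}\,\E\bigl[F(\cM^t)\rho_{1-t}(\cM^t(t))\bigr]
=h(s_k+L)\,\frac\kappa{\sigma^2}\,\E[F(\ex(\cdot\wedge t))],
\]
by \eqref{exc}. In particular, the total masses converge.

It remains to let $t\to1$. We have $\ex(\cdot\wedge t)\to\ex$ uniformly, and on $A_n$ the walk stays above $b_n$ after time $j$. By the standard approximation theorem \cite[Theorem 3.2]{Bi}, it suffices to show that, for each $\eps>0$ and with $a\coloneqq\eps\sigma\sqrt n$,
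\begin{equation}\label{tight}
\lim_{t\to1}\limsup_{n\to\infty}\E_\bs\Bigl[f_n(S_n);A_n,\ \max_{j\le i\le n}S_i>b_n+2a\Bigr]=0.
\end{equation}
Define $H^*$ like $H_\ell$, with the additional condition $\max_{i\le\ell}S_i>2a$. It also satisfies \eqref{mono}. Lemma \ref{lem:ballot} with $u=\infty$ gives $\P_\bs(A_j,S_j\in[v,v+1))\le C(1+s_k+L)/n$ for all $v$. So the expectation in \eqref{tight} is
\[
n^{3/2}\,\E_\bs[H^*(S_j-b_n);A_j]\le C(1+s_k+L)\sqrt n\int H^*.
\]
Suppose that $1-t<\eps^2/2$. By Kolmogorov's inequality, a walk that has exceeded $2a$ stays above $a$ during the next $\ell$ steps with probability at least $1/2$. Thus
\[
\hat\P_u\Bigl(\tau>\ell,\ \max_{i\le\ell}S_i>2a\Bigr)\le2\,\hat\P_u(\tau>\ell,\ S_\ell>a).
\]
Integrate against $\alpha^{-2}\e^{-u/\alpha}\diff u$ and apply \eqref{dual} to both sides. With Lemma \ref{lem:H}(a), this gives
\[
\sqrt n\int H^*\le2\sqrt n\int_a^\infty H_\ell\xrightarrow[n\to\infty]{}
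2\kappa\int_\eps^\infty\rho_{1-t}=\frac{2\kappa}{\sqrt{1-t}}\,\e^{-\eps^2/2(1-t)}.
\]
The right-hand side vanishes as $t\to1$, which proves \eqref{tight}.
\end{proof}

\subsection{Addition of the second barrier}

When $\alpha_n$ grows slowly, the mean of $Y_n'$ is inflated by rare low particles. We bound a fractional moment instead.

\begin{proof}[Proof of Proposition \ref{prop:barrier} in case (i)]
For $m\le j\le n$, let
\[
\cR_j\coloneqq\cE_j\cap\Bigl\{S_j=\min_{m\le i\le j}S_i<b_n\Bigr\}.
\]
Call a particle $x$ of generation $j$ a \emph{record} if its path satisfies these conditions. Let $\Theta_x$ be the contribution to $U_n(1)$ of the particles $z\ge x$ such that $V(z_i)\ge V(x)$ for $j\le i\le n$. Cutting each path at its minimum on $[m,n]$ gives $Y_n'\le\sum_{x\text{ record}}\Theta_x$. Moreover, by \eqref{mto},
\[
\E[\Theta_x\mid\sF_j]=\e^{\beta_n(b_n-V(x))}H_{n-j}(0).
\]
Subadditivity of $v\mapsto v^{3/4}$, the conditional Jensen inequality and \eqref{mto} now yield
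\[
\E[(Y_n')^{3/4}]\le\sum_{j=m}^nH_{n-j}(0)^{3/4}\;n^{3/2}\,\E\bigl[\e^{-(1-3\beta_n/4)(b_n-S_j)};\cR_j\bigr].
\]
Apply Lemma \ref{lem:ballot} with $r=\lfloor n/7\rfloor$, taking $u=0$ if $j\ge m'$ and $u=b_n+L$ if $j<m'$. Uniformly in $v$, it bounds $\P(\cR_j,S_j\in[v,v+1))$ by $Cn^{-3/2}$ and by $Cn^{-3/2}\log n$ respectively. Since $1-3\beta_n/4\to1/4$, we can sum over unit intervals below $b_n$ and get
\[
\E[(Y_n')^{3/4}]\le C\sum_{\ell\ge0}H_\ell(0)^{3/4}+C\log n\sum_{\ell\ge n/4}H_\ell(0)^{3/4}.
\]
By \eqref{Hbounds}, $H_\ell(0)^{3/4}\le\min(\alpha^{-3/2},C\ell^{-9/8})$. So the first term tends to $0$ by dominated convergence, and the second is $O(n^{-1/8}\log n)$.
\end{proof}

\section{Concentration}\label{sec:conc}

\subsection{Uniform bounds}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
In cases (ii)--(iv), put $R_n\coloneqq\min(\sqrt n,1/\lambda)$. We have $f_n\le CR_n$ on $[0,\infty)$, so
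\begin{equation}\label{gR}
g_j(s)\le CR_n\,\P^\lambda_{s+L}(\tau>n-j)\le CR_n\qquad\text{for all }j\le n.
\end{equation}
For $j\le m'$, Lemma \ref{lem:drift} bounds the probability by $C(1+s+L)/R_n$, and the claim follows.

In case (i), $1/\lambda=\infty$. For $m\le j\le m'$, the claim follows from the second bound in \eqref{Hbounds}. For $j<m$, the Markov property at time $m$ and \eqref{h} then give
\[
g_j(s)\le C\,\E_{s+L}[1+S_{m-j};\tau>m-j]\le C(1+s+L).\qedhere
\]
\end{proof}

The next lemma controls a single reproduction event at height about $i$ above a barrier. Let $X^*\coloneqq W_{1,1-\delta_0}$ in cases (iii) and (iv), and $X^*\coloneqq0$ otherwise. For $i\in\N$ and $\eps\in(0,1]$, put
\[
T_i\coloneqq(1+i)X+\widetilde X+(1+i)^{-2}X^*,\qquad
\eta_i(\eps)\coloneqq\E\bigl[T_i\,(1\wedge\eps\e^{-i/2}T_i)\bigr].
\]
These quantities do not depend on $n$.

\begin{lem}\label{lem:T}
\begin{enumerate}[label=(\alph*)]
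\item We have $\sum_{|z|=1}w(z)\min(1+i+V(z)_+,\,1/\lambda)\le CT_i$.
\item We have $\sum_i\eta_i(1)<\infty$, and $\sum_i\eta_i(\eps)\to0$ as $\eps\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This is clear for $\lambda=0$. Otherwise let $\delta\coloneqq\delta_0/5\ge\lambda$. Since $\psi\ge0$, it suffices to show that, for $v\in\R$,
\[
\e^{\lambda v}\min(1+i+v_+,\,1/\lambda)\le C\bigl(1+i+v_++(1+i)^{-2}\e^{5\delta v}\bigr).
\]
If $\e^{\delta v}\le1+i$, then $\e^{\lambda v}\le(1+i)^{\lambda/\delta}\le1+\lambda i/\delta$, so the left-hand side is at most $1+i+v_++i/\delta$. If $\e^{\delta v}>1+i$, then $v>0$ and the left-hand side is at most $\e^{\delta v}(1+i)(1+v)\le C\e^{3\delta v}\le C(1+i)^{-2}\e^{5\delta v}$.

(b) For $c>0$, the function $\chi(v)=v(1\wedge cv)$ is nondecreasing on $[0,\infty)$ and satisfies $\chi(3v)\le9\chi(v)$. So the three terms of $T_i$ can be treated separately. The third contributes at most $C\,\E[X^*]<\infty$. For the other two, use $(1+i)\e^{-i/2}\le C\e^{-i/4}$ and
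\[
\sum_{i}(1+i)X(1\wedge\e^{-i/4}X)\le CX(1+\log_+X)^2,\qquad
\sum_i\widetilde X(1\wedge\e^{-i/2}\widetilde X)\le C\widetilde X(1+\log_+\widetilde X).
\]
Both bounds are integrable by \eqref{H2}. The last claim follows by dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{prop:conc}}

We apply Lemma \ref{lem:mart} to $Y=Y_n(F)$. Let $|x|=j$. If $x$ is not good, then $Z_x=0$. Otherwise, since $F\le1$, the variable $Z_x$ is at most $w(x)$ times a copy of
\[
\Gamma_j(s)\coloneqq\sum_{|z|=1}w(z)\,g_{j+1}(s+V(z)),
\]
built from the offspring of $x$ and evaluated at $s=V(x)$. By \eqref{mto} and the bound $w(x)\le\e^{-(1-\lambda)V(x)}$,
\begin{equation}\label{Sigma}
\Sigma\le\sum_{j=k}^{n-1}\E^\lambda[\Phi_j(S_j);A_j],\qquad\text{where }\
\Phi_j(s)\coloneqq\E\bigl[\Gamma_j(s)\bigl(1\wedge\e^{-(1-\lambda)s}\Gamma_j(s)\bigr)\bigr].
\end{equation}
We must show that this sum vanishes as $n\to\infty$ and then $k\to\infty$.

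\medskip\noindent\emph{Generations $k\le j<m'$, all cases.}
Let $s+L\in I_i$. Lemmas \ref{lem:dom} and \ref{lem:T}(a) give $\Gamma_j(s)\le CT_i$. Since $\e^{-(1-\lambda)s}\le C\e^{-i/2}$, we get $\Phi_j(s)\le C\eta_i(1)$. So these generations contribute to \eqref{Sigma} at most
\[
C\sum_{i\ge0}\eta_i(1)\sum_{j\ge k}\P_L^\lambda(S_j\in I_i,\ \tau>j).
\]
By Lemma \ref{lem:green}, the inner sum is at most $C$. It is also at most $\e^{i+1}\sum_{j\ge k}\P_L(S_j\in I_i,\tau>j)$, which is the tail of a convergent series that does not depend on $n$. By Lemma \ref{lem:T}(b) and dominated convergence, this contribution tends to $0$ as $k\to\infty$, uniformly in $n$.

\medskip\noindent\emph{Generations $m'\le j<n$, cases (ii)--(iv).}
Let $s-b_n\in I_i$ and $X_\lambda\coloneqq\sum_{|z|=1}w(z)$. By \eqref{gR}, $\Gamma_j(s)\le CR_nX_\lambda$. Also $R_n\e^{-(1-\lambda)s}\le\sqrt n\,\e^{-s/2}\le n^{-1/4}\e^{-i/2}$. Hence
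\[
\Phi_j(s)\le CR_n\,\E\bigl[X_\lambda(1\wedge n^{-1/4}\e^{-i/2}X_\lambda)\bigr].
\]
Lemma \ref{lem:drift} gives $\P^\lambda(A_m)\le C/R_n$. By the Markov property at time $m$ and Lemma \ref{lem:green},
\[
\sum_{j=m}^{n}\P^\lambda(A_j,\ S_j-b_n\in I_i)\le\frac C{R_n}\min(1+i,1/\lambda).
\]
By Lemma \ref{lem:T}(a), $X_\lambda\le\min(1+i,1/\lambda)X_\lambda\le CT_i$. So these generations contribute at most $C\sum_i\eta_i(n^{-1/4})$, which tends to $0$.

\medskip\noindent\emph{Generations $m'\le j<n$, case (i).}
Let $s-b_n\in I_i$. Since $\e^{y/\alpha_n}H_\ell(y)$ is nondecreasing in $y$,
\[
\Gamma_j(s)\le Cn^{3/2}Q_{j,i},\qquad\text{where }\
Q_{j,i}\coloneqq\sum_{|z|=1}\e^{-V(z)}H_{n-j-1}(i+1+V(z)).
\]
By \eqref{Hbounds}, we have $Q_{j,i}\le\alpha_n^{-2}X$ and $\sum_jQ_{j,i}\le CX$. As $\e^{-s}\le n^{-3/2}\e^{-i}$, the first of these bounds gives
\[
\Phi_j(s)\le Cn^{3/2}\,\E\bigl[Q_{j,i}(1\wedge\alpha_n^{-2}\e^{-i}X)\bigr].
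\]
Lemma \ref{lem:ballot}, with $r=\lfloor n/7\rfloor$ and $u=i+1$, gives $\P(A_j,S_j-b_n\in I_i)\le C(1+i)n^{-3/2}$. Summing over $j$ first, we see that these generations contribute at most
\[
C\sum_{i\ge0}(1+i)\,\E\bigl[X(1\wedge\alpha_n^{-2}\e^{-i}X)\bigr]\le C\sum_{i\ge0}\eta_i(\alpha_n^{-2}),
\]
which tends to $0$ because $\alpha_n\to\infty$. This proves Proposition \ref{prop:conc}, and completes the proof of Theorems \ref{thmW} and \ref{thmT}.\qed

\begin{rem}
The limit theorems from which \cite{P} derives cases (ii)--(iv) are now consequences. The proof of case (ii) applies unchanged with $1/\alpha_n=0$, and gives the results of \cite{AS,M16} for $\beta=1$. Next, let $\widetilde W_\beta$ be the a.s.\ limit of the martingale $\e^{-n\Psi(\beta)}W_{n,\beta}$. Given $\beta^{(j)}\uparrow1$, apply Theorem \ref{thmW}(iv) with $\beta_n=\beta^{(j)}$ for $n_j\le n<n_{j+1}$, where $n_j$ grows fast enough. This gives Madaule's limit \cite{M16}, namely $\widetilde W_\beta/(1-\beta)\to2D_\infty$ in probability as $\beta\uparrow1$, under \eqref{H1}--\eqref{H3} alone.
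\end{rem}

\end{document}
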